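\documentclass[aps,prd,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\title{Two--loop chiral logarithms in the vector and axial couplings of quarks and baryons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading two--loop logarithms, of order ${\cal O}(p^5)$, in the semileptonic vector and axial couplings of constituent quarks and baryons with three flavors. They are obtained as nested commutators, valid for any heavy multiplet. In the vector couplings all double logarithms cancel except those quartic in the axial coupling constants. We evaluate the remainder for quarks and, at arbitrary $D$ and $F$, for the four independent strangeness--changing hyperon transitions. We also evaluate the axial double logarithms of quarks. At every loop order the leading logarithms of an SU(6) baryon multiplet are shown to be one--body operators, so that the quark results carry over to all semileptonic couplings of the octet in this limit. For two flavors our formula reproduces the known two--loop coefficient of the nucleon axial charge.
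\end{abstract}

\maketitle

\section{Introduction}

An extraction of $V_{us}$ from the decays $B_i\to B_j e\bar\nu_e$ requires control over SU(3) breaking in the vector and axial couplings $g_V^{B_iB_j}$ and $g_A^{B_iB_j}$~\cite{CSW}. The breaking is of first order in $g_A^{B_iB_j}$ and, by the Ademollo--Gatto theorem~\cite{AG}, of second order in $g_V^{B_iB_j}$. Lattice calculations of the vector couplings now quote errors below one percent~\cite{Sasaki,BK}. This is smaller than the natural size of two--loop chiral corrections, $(M_K^2-M_\pi^2)^2/(4\pi F_0)^4\simeq2\%$, where $F_0$ is the meson decay constant.

Three--flavor calculations of these couplings in chiral perturbation theory (ChPT) have been carried out at one loop. The vector couplings were studied in Refs.~\cite{Krause,Villadoro,Lacour,Geng,FMG} and are known through ${\cal O}(p^4)$. The axial couplings were treated, {\it e.g.}, in Refs.~\cite{JM,Ledwig}. Faessler, Gutsche, Holstein and Lyubovitskij~\cite{FGHL} dressed the couplings of constituent quarks through ${\cal O}(p^4)$. They obtained the baryon couplings in a one--body approximation, as products of dressed quark couplings and valence matrix elements. Two--loop results exist for the nucleon axial charge with two flavors: the double logarithm was derived in Ref.~\cite{BM}, and was corrected and completed by the diagrammatic calculation of Ref.~\cite{BGGM}. We know of no corresponding result for three flavors or for the hyperon vector couplings.

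In this paper we calculate the double logarithms at ${\cal O}(p^5)$ for both currents, with unequal strange and nonstrange quark masses. We also show under which conditions the one--body factorization of Ref.~\cite{FGHL} is exact for the leading logarithms of all orders. The single logarithms and constants at ${\cal O}(p^5)$, which involve low--energy constants (LEC's), are not calculated.

We use the renormalization group (RG) argument of Weinberg~\cite{Weinberg}, developed for mesons in Refs.~\cite{BCE,BC} and for the nucleon in Refs.~\cite{BM,BV}. Its input is the one--loop divergence of the heavy--baryon action. This was found for the nucleon and the octet in Refs.~\cite{Ecker,MM}, and we derive it here in a commutator form that can be iterated by hand. Commutators are familiar from the large--$N_c$ cancellations in baryon loops~\cite{DM,FHJM}. Our all--order argument is related in spirit to the exponentiation of Wilson lines~\cite{Gatheral}.

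Section~II contains the RG equation, its solution at two loops and the quark couplings. Baryons are treated in Section~III, and the size of the new terms is estimated in Section~IV. We summarize in Section~V. The spin--flavor algebra is collected in two Appendices.

\section{Approach}

\subsection{Chiral Lagrangian and leading logarithms}

We take $N$ light flavors with generators $t^a=\lambda^a/2$. For $X=X^at^a$ we write $(X\times Y)^c=f^{abc}X^aY^b$ and $\hat XY=X\times Y$. In terms of the standard chiral building blocks let $\cV_\mu=i\Gamma_\mu$, $\cA_\mu=u_\mu/2$, $S+iP=u^\dagger\chi u^\dagger$ and $\nabla_\mu=\partial_\mu+\hat\cV_\mu$. A heavy multiplet $\psi$ at rest is described by
\begin{equation}\label{L}
{\cal L}=\frac{F_0^2}{2}\bigl(\cA_\mu^a\cA^{\mu a}+{\rm tr}\,S\bigr)+\psi^\dagger(i\partial_t+\cW)\psi\,,\qquad
\cW=\cV_0^aT^a+\cW_A+\cdots,\qquad \cW_A=\cA_i^aA^{ia}\,.
\end{equation}
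Here $T^a$ are the flavor generators and $A^{ia}$ the axial couplings in the chiral limit. For a constituent quark $A^{ia}=g\,\sigma^it^a$. For the baryon octet $A^{ia}B=\sigma^i(D\{t^a,B\}+F[t^a,B])$, with the trace removed. Couplings at zero momentum transfer are probed by constant external fields. These have no field strength, so the curvature of $\cV_\mu$ is $\cV_{\mu\nu}=-\cA_\mu\times\cA_\nu$.

We work in the isospin limit. The symbols $M_\pi$, $M_K$ and $M_\eta$ denote lowest--order masses, with $3M_\eta^2=4M_K^2-M_\pi^2$. Let the quark masses tend to zero at a fixed ratio, let $M$ be any of the meson masses, and define
\begin{equation}
\ell=\frac{1}{(4\pi F_0)^2}\ln\frac{\mu^2}{M^2}\,.
\end{equation}
The leading logarithms are the corrections of relative order $(M^2\ell)^n$. Their coefficients do not depend on the choice of $M$ or $\mu$. Such a term needs $n$ loops, and the resulting factor $F_0^{-2n}$ already balances the dimension of $M^{2n}$. Recoil corrections, mass splittings and the finite parts of higher--order LEC's therefore cannot enter. In particular, the static limit gives the same coefficients as a covariant calculation.

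The RG result we use is the following~\cite{Weinberg,BC,BV}. Let $\beta[{\cal L}]$ be the coefficient of $\ell$ in the one--loop effective Lagrangian calculated from ${\cal L}$. The leading logarithms are the tree--level matrix elements of the solution of $d{\cal L}/d\ell=\beta[{\cal L}]$ which starts from the lowest--order Lagrangian ${\cal L}_0$:
\begin{equation}\label{RG}
{\cal L}(\ell)={\cal L}_0+\ell\,\beta[{\cal L}_0]+\frac{\ell^2}{2}\,\frac{d}{d\epsilon}\,\beta\bigl[{\cal L}_0+\epsilon\,\beta[{\cal L}_0]\bigr]\Big|_{\epsilon=0}+\cdots .
\end{equation}
The double logarithm is thus one half of the one--loop logarithm with a single insertion of $\ell\beta[{\cal L}_0]$.

\subsection{Dressing of the transition operators}

We parametrize the meson fluctuations by a further chiral rotation $e^{i\xi}$ of the background. Through second order in $\xi$,
\begin{equation}\label{fluct}
\delta\cV_\mu=\xi\times\cA_\mu-\tfrac12\,\xi\times\nabla_\mu\xi\,,\qquad
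\delta\cA_\mu=-\nabla_\mu\xi+\tfrac12\,\hat\xi^2\cA_\mu\,,\qquad
\delta S=\{\xi,P\}-\tfrac12\{\xi,\{\xi,S\}\}\,.
\end{equation}
The quadratic meson Lagrangian is $\frac12F_0^2(\nabla_\mu\xi\cdot\nabla^\mu\xi-\xi\cdot\cE\xi)$, where
\begin{equation}
\cE=m(S)-\hat\cA_\mu\hat\cA^\mu\,,\qquad m_{ab}(S)={\rm tr}\,(\{t^a,t^b\}S)\,.
\end{equation}
For $S=\chi$ the eigenvalues of $m$ are the squared meson masses.

The heavy particle evolves with ${\rm T}\exp(i\int dt\,\cW)$. Let $\delta_n\cW$ be the part of $\cW$ of order $\xi^n$, and let $\la\cdots\ra$ denote the average over $\xi$. In the interaction picture of the background $\cW$, the one--loop correction to $\cW$ is
\[
\la\delta_2\cW\ra+i\int_0^\infty d\tau\,\la\delta_1\cW(t+\tau/2)\,\delta_1\cW(t-\tau/2)\ra\,.
\]
At small $\tau$ the integrand consists of poles and integrable terms. The ultraviolet logarithm comes from the simple pole, through $\int d\tau/\tau=\ln(\mu/M)=8\pi^2F_0^2\ell$. We split the product of spin--flavor matrices into its anticommutator and commutator. The anticommutator part is even in $\tau$ and has no simple pole. Hence the master formula is
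\begin{equation}\label{master}
\ell\,\beta[\cW]=\la\delta_2\cW\ra_{\log}+4\pi^2iF_0^2\,\ell\;{\rm Res}_{\tau=0}\,\bigl\la[\delta_1\cW(t+\tau/2),\,\delta_1\cW(t-\tau/2)]\bigr\ra\,.
\end{equation}
It holds for any $\cW$, including terms of higher chiral order. Total time derivatives in the interaction picture are removed by a unitary redefinition of $\psi$ and will be dropped.

We need the standard short--distance expansion of the meson propagator. Put $\cF_{\mu\nu}=\hat\cV_{\mu\nu}$ and $\cG_{ij}=\delta_{ij}\nabla_k\cF_{k0}+\nabla_i\cF_{j0}+\nabla_j\cF_{i0}$. For $\xi=\xi(t+\tau/2)$ and $\xi'=\xi(t-\tau/2)$, both parallel transported to time $t$, the pole terms are
\begin{align}\label{short}
4\pi^2F_0^2\la\xi\,\xi'\ra&=-\frac1{\tau^2}\,,\qquad
4\pi^2F_0^2\la\nabla_i\xi\;\xi'\ra=4\pi^2F_0^2\la\xi\,\nabla_i\xi'\ra=-\frac{\cF_{0i}}{2\tau}\,,\nonumber\\
4\pi^2F_0^2\la\nabla_i\xi\,\nabla_j\xi'\ra&=\frac{2\delta_{ij}}{\tau^4}+\frac{\delta_{ij}\cE-\cF_{ij}}{2\tau^2}+\frac{\cG_{ij}}{12\,\tau}\,.
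\end{align}
The $\cG$ term is fixed most easily with a static $\cV_0$ of momentum $\vec q=\vec k'-\vec k$. The meson--in--flight graph then contains $\int d^3k\,(2\pi)^{-3}k'_ik_j/[EE'(E+E')]$, whose logarithm at order $q^2$ is $-F_0^2\ell\,(\vec q^{\,2}\delta_{ij}+2q_iq_j)/6$. At coincident points the logarithms are $\la\xi\xi\ra=-\ell\,\cE$ and $\la\xi\nabla_0\xi\ra_-=\frac{\ell}{6}\nabla_k\cF_{k0}$. The subscript ``$-$'' selects the part antisymmetric in flavor.

For $\delta_1\cW=Y^a\xi^a+X^{ia}\nabla_i\xi^a$ the second term of Eq.~(\ref{master}) becomes $\ell$ times
\begin{equation}\label{self}
i[Y^a,\dot Y^a]-i\cF_{0i}^{ab}[X^{ia},Y^b]+\frac i2(\delta_{ij}\cE-\cF_{ij})^{ab}[\dot X^{ia},X^{jb}]+\frac i3[\dot X^{ia},\ddot X^{ia}]+\frac{i}{12}\cG_{ij}^{ab}[X^{ia},X^{jb}]\,.
\end{equation}
Here $\dot O=\nabla_0O-i[\cW-\cV_0\cdot T,O]$, with $\nabla_0$ acting on the fields contained in $O$. For a symmetric matrix $\nu$ we define
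\begin{equation}
R^T_\nu O=\tfrac12\nu_{ab}[T^a,[T^b,O]]\,,\qquad R^A_\nu O=\tfrac12\nu_{ab}[A^{ia},[A^{ib},O]]\,,\qquad R_\nu=R_\nu^T+R_\nu^A\,,
\end{equation}
and we set $Q(O,O')=[[O,A^{ia}],[O',A^{ia}]]$.

At lowest order $X^{ia}=-A^{ia}$ and $Y^a=(t^a\times\cA_0)\cdot T$. We add the tadpole and use $(t^a\times X)\times(t^a\times Y)=\frac N2X\times Y$. This gives $\beta[\cW]=O_1+\cdots+O_9$ at ${\cal O}(p^3)$, with
\begin{align}\label{ops}
O_1&=R_{m(S)}\cW_A\,, & O_2&=-\tfrac N2(\cA_0\times\nabla_0\cA_0)\cdot T\,,\nonumber\\
O_3&=-\tfrac i3\,Q(\cW_A,\nabla_0\cW_A)\,, & O_4&=\tfrac N{12}\nabla_k\cV_{k0}\cdot T+\tfrac i{12}\cG_{ij}^{ab}[A^{ia},A^{jb}]\,,\nonumber\\
O_5&=R_{\cE-m(S)}\cW_A\,, & O_6&=-[Y^a,[Y^a,\cW_A]]\,,\nonumber\\
O_7&=\tfrac N2(\hat\cA_0^2\cA_i)^aA^{ia}\,, & O_8&=-\tfrac12\cF_{ij}^{ab}[A^{jb},[A^{ia},\cW_A]]\,,\nonumber\\
O_9&=-\tfrac13\bigl[[\cW_A,A^{ia}],[\cW_A,[\cW_A,A^{ia}]]\bigr]\,.
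\end{align}

The mesonic part of $\beta[{\cal L}_0]$ is known~\cite{GL}. To first order in a constant external field it enters only through the shifts $F_0\to F_0(1+\ell\zeta)$ and $m\to m+\ell\,\delta m$. Here $\zeta=-\frac12m_{ab}\hat t^a\hat t^b$, so that $R_m^TA^{ia}=\zeta_{ab}A^{ib}$. For $N=3$,
\begin{align}\label{meson}
\zeta_\pi&=M_\pi^2+\tfrac12M_K^2\,,\qquad \zeta_K=\tfrac14M_\pi^2+\tfrac54M_K^2\,,\qquad \zeta_\eta=\tfrac32M_K^2\,,\nonumber\\
\delta m_\pi&=M_\pi^2\bigl(\tfrac16M_\eta^2-\tfrac12M_\pi^2\bigr)\,,\qquad \delta m_K=-\tfrac13M_K^2M_\eta^2\,,\\
\delta m_\eta&=M_\eta^2\bigl(\tfrac23M_\eta^2-M_K^2\bigr)+M_\pi^2\bigl(\tfrac12M_\pi^2-\tfrac13M_K^2-\tfrac16M_\eta^2\bigr)\,.\nonumber
\end{align}
For $N=2$, $\zeta=M_\pi^2$ and $\delta m=-M_\pi^4/2$.

\subsection{Vector and axial operators at two loops}

We now take the second step in Eq.~(\ref{RG}), at $S=\chi$ and $P=0$.

We begin with the vector current, for which $\cV_0=v$ is constant and $\cA_\mu=0$. Put $\dot\chi=\nabla_0S=-i[v,\chi]$ and $\dot m=m(\dot\chi)=[\hat v,m]$. To first order in $v$ the meson propagator is $iF_0^{-2}[\delta_{ab}/d_a-2ik_0\hat v_{ab}/(d_ad_b)]$, with $d_a=k^2-M_a^2$. The required logarithms are
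\begin{align}
\la\partial_i\xi^a\,\partial_j\nabla_0\xi^b\ra_-&=\frac{i\hat v_{ab}}{F_0^2}\int\!\frac{d^4k}{(2\pi)^4}\,k_ik_j\Bigl[\frac{2k_0^2}{d_ad_b}-\frac1{2d_a}-\frac1{2d_b}\Bigr]=\frac{\ell}{24}\,\delta_{ij}\,[m,\dot m]_{ab}\,,\label{c1}\\
\la\nabla_0\xi^a\,\nabla_0^2\xi^b\ra_-&=\frac{i\hat v_{ab}}{F_0^2}\int\!\frac{d^4k}{(2\pi)^4}\,k_0^2\Bigl[\frac{2k_0^2}{d_ad_b}-\frac3{2d_a}-\frac3{2d_b}\Bigr]=-\frac{\ell}{8}\,[m,\dot m]_{ab}\,.\label{c2}
\end{align}
They follow by expanding to second order in $m$ and using $i\int d^4k\,(2\pi)^{-4}k^{-4}\to-F_0^2\ell$. The angular averages are $k_0^2\to k^2/4$, $k_0^4\to k^4/8$, $k_ik_j\to-\delta_{ij}k^2/4$ and $k_ik_jk_0^2\to-\delta_{ij}k^4/24$.

The operators $O_5,\ldots,O_9$ are cubic in $\cA$ and do not contribute. The average of $O_4$ is the gradient of a constant and vanishes. A shift of $m$ has no effect either, because Eq.~(\ref{ops}) vanishes at $\cA=0$ for any $m$. The shift of $F_0$ is absorbed by $\xi\to(1-\ell\zeta)\xi$. Three contributions remain.

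(i) The rescaled vertex $-\frac12(\xi\times\nabla_0\xi)\cdot T$ contains $\frac\ell2(\xi\times\dot\zeta\xi)\cdot T$, with $\dot\zeta=N\dot m/4$. Its average is $-\frac{N}{16}\ell^2f^{abc}[m,\dot m]_{ab}T^c$. The other terms from the rescaling involve the symmetric matrix $\{\zeta,\dot m\}$ and drop out. By Eq.~(\ref{c2}) the insertion of $\ell O_2$ gives $+\frac{N}{16}\ell^2f^{abc}[m,\dot m]_{ab}T^c$. The terms independent of $A^{ia}$ therefore cancel.

(ii) The rescaling and $O_1$ change the one--meson vertex to
\[
-X^{ia}=A^{ia}+\ell\,(R_mA^{ia}-\zeta_{ab}A^{ib})=A^{ia}+\ell R_m^AA^{ia}\,.
\]
The terms quadratic in $A^{ia}$ thus cancel as well. Equation~(\ref{self}) leaves $\frac i2\ell^2m_{ab}[R^A_{\dot m}A^{ia},A^{ib}]$.

(iii) By Eq.~(\ref{c1}) the insertion of $\ell O_3$ gives $-\frac{i}{72}\ell^2[m,\dot m]_{cd}\,Q(A^{jc},A^{jd})$.

With the factor $1/2$ of Eq.~(\ref{RG}), the dressed vector operator is
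\begin{equation}\label{vector}
v\cdot T-\frac{i\ell^2}{8}\,\Omega\,,\qquad
\Omega=m_{ab}\,\dot m_{cd}\,\bigl[A^{ia},[A^{jc},[A^{jd},A^{ib}]]\bigr]+\frac1{18}[m,\dot m]_{cd}\,Q(A^{jc},A^{jd})\,.
\end{equation}
The singlet part of $\chi$ produces a total derivative in $\Omega$, so $\chi$ may be taken traceless here.

We turn to the axial current, for which $\cA_3=a$ is constant and $\cV_\mu=0$. The tree operator is $W=a^cA^{3c}$, and the one--meson vertex is $w=-\partial_i\xi^aA^{ia}$. The operator $O_1$ contributes in three ways: through the tadpole of $\cA_i$, through the tadpole of $S$, and through the replacement $A^{ia}\to A^{ia}+\ell R_mA^{ia}$ at each of the three vertices of $R_m^AW$. The tadpole of $S$ combines with the mesonic insertions into
\begin{equation}\label{mprime}
m'=m(S')+\delta m-2\zeta m\,,\qquad S'=\tfrac12m_{ab}\{t^a,\{t^b,\chi\}\}\,.
\end{equation}

The cubic operators contribute tadpoles, with $\la\partial_\mu\xi\,\partial_\nu\xi\ra=-\frac\ell4g_{\mu\nu}m^2$. The operators $O_2$, $O_3$ and $O_4$ are even in $(a,\xi)$, so only their terms of order $a\xi$ matter. There is no such term in $O_2$. In $O_3+O_4$ it has the form $\partial_tZ$, where
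\begin{equation}
Z=-\tfrac i3\,Q(W,w)+O_4\big|_{\cV_{j0}\to\delta_{j3}\,a\times\xi}\,.
\end{equation}
In the self--energy graph the $\tau$ integral of $\partial_tZ$ gives the boundary term $-i\la[Z,w]\ra$. The dressed axial operator is therefore $W+\ell R_mW+\ell^2W^{(2)}$, with
\begin{align}\label{axial}
2W^{(2)}={}&R_mR_m^TW+R_m^AR_mW+\tfrac12m_{ab}\Bigl([R_mA^{ia},[A^{ib},W]]+[A^{ia},[R_mA^{ib},W]]\Bigr)+R_{m'}W\nonumber\\
&+\frac1\ell\,\bigl\la O_5+O_6+O_7+O_8+O_9-i[Z,w]\bigr\ra\,.
\end{align}
Equations~(\ref{vector}) and (\ref{axial}) are our general result. They hold for any number of flavors and any multiplet that is degenerate in the chiral limit.

\subsection{Chiral expansion of the quark couplings}

For a spin--1/2 multiplet we write $A^{ia}=\sigma^iG^a$. With ${\cal C}O=[A^{ia},[A^{ia},O]]$, the Leibniz rule gives
\begin{equation}\label{QC}
2Q(O,O')={\cal C}[O,O']-[{\cal C}O,O']-[O,{\cal C}O']\,.
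\end{equation}
The spin sums then reduce Eq.~(\ref{vector}) to
\begin{equation}\label{Omega}
\Omega=9[c_m,c_{\dot m}]+6\,m_{ab}[G^a,V^b]-\tfrac12(c_1+E)\,U(G,G)-\tfrac13\,U(G,EG)\,.
\end{equation}
Here $c_\nu=\nu_{ab}G^aG^b$, $c_1=G^aG^a$, $V^b=\dot m_{cd}G^cG^bG^d$, $EO=G^aOG^a$ and $U(G,G')=[m,\dot m]_{cd}[G^c,G'^d]$. For traceless $X$ the Fierz identity implies
\begin{align}\label{Fierz}
m_{cd}(X)\,t^cOt^d&=\tfrac14\bigl(X\,{\rm tr}\,O+{\rm tr}\,XO\bigr)-\tfrac1{2N}\{X,O\}\,,\nonumber\\
m_{cd}(X)\,t^c\,{\rm tr}(t^dO)&=\tfrac14\{X,O\}-\tfrac1{2N}\bigl(X\,{\rm tr}\,O+{\rm tr}\,XO\bigr)\,.
\end{align}

For a quark $G^a=gt^a$. Put $h=(N^2-4)/(4N)$. The four terms of Eq.~(\ref{Omega}) equal $g^4h[\chi,\dot\chi]$ times $9h$, $-3/N$, $-(N^2-2)/(4N)$ and $1/(6N)$, respectively. For $N=3$ their sum is $\frac{25}{27}g^4[\chi,\dot\chi]$. In the $s\to u$ transition $[\chi,\dot\chi]=4i(M_K^2-M_\pi^2)^2v$. The two--loop leading logarithm of the vector coupling is thus
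\begin{equation}\label{f1}
\delta f_1^{su}\big|_{\ell^2}=\frac{25}{54}\,g^4\,(M_K^2-M_\pi^2)^2\,\ell^2\,.
\end{equation}
It is to be added to the ${\cal O}(p^4)$ expansion of $f_1^{su}$. In the $d\to u$ transition $\dot\chi=0$, and $f_1^{du}=1$ is unchanged.

For the axial couplings let $a$ be the flavor matrix of the transition and let $\nu={\rm diag}(\nu_\pi,\nu_K,\nu_\eta)$. We define four numbers by
\begin{equation}
\{\nu_{ab}t^at^b,a\}=\kappa\,a\,,\qquad \nu_{ab}\,t^aa\,t^b=x\,a\,,\qquad \nu a=y\,a\,,\qquad z={\rm tr}\,\nu\,.
\end{equation}
For $N=3$ one has $z=3\nu_\pi+4\nu_K+\nu_\eta$ and
\begin{align}
d\to u:&\quad \kappa=\tfrac32\nu_\pi+\nu_K+\tfrac16\nu_\eta\,,\quad x=-\tfrac14\nu_\pi+\tfrac1{12}\nu_\eta\,,\quad y=\nu_\pi\,,\nonumber\\
s\to u:&\quad \kappa=\tfrac34\nu_\pi+\tfrac32\nu_K+\tfrac5{12}\nu_\eta\,,\quad x=-\tfrac16\nu_\eta\,,\quad y=\nu_K\,.
\end{align}
The operator $W$ is an eigenvector of $R^A_\nu$ and $R_\nu$, with eigenvalues
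\begin{equation}\label{r}
r^A[\nu]=\tfrac12g^2(3\kappa+2x)\,,\qquad r[\nu]=\tfrac12(\kappa-2x)+r^A[\nu]\,.
\end{equation}
We label the $d\to u$ and $s\to u$ transitions by $\phi=\pi$ and $\phi=K$, and write
\begin{equation}\label{g1}
g_1^{du}=g\,(1+r_\pi\ell+b_\pi\ell^2+\cdots)\,,\qquad g_1^{su}=g\,(1+r_K\ell+b_K\ell^2+\cdots)\,.
\end{equation}
The one--loop coefficients $r_\phi=r[m]$ are
\begin{equation}
r_\pi=\zeta_\pi+\frac{g^2}{18}(34M_\pi^2+35M_K^2)\,,\qquad r_K=\zeta_K+\frac{g^2}{36}(35M_\pi^2+103M_K^2)\,.
\end{equation}
They agree with the divergences found in Ref.~\cite{FGHL}.

The $\eta$ vertex also acquires a flavor--singlet part:
\[
R_mA^{i8}=r_\eta A^{i8}+\tfrac59g^3\,{\rm tr}(\chi t^8)\,\sigma^i\,,\qquad r_\eta=\tfrac13(4r_K-r_\pi)\,.
\]
With $\bar M^2=(M_\pi^2+2M_K^2)/3$ and $mr={\rm diag}(M_\pi^2r_\pi,M_K^2r_K,M_\eta^2r_\eta)$, Eq.~(\ref{axial}) becomes
\begin{equation}\label{b}
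2b_\phi=r_\phi^2+2r^A[mr]+\frac{20}{9}g^4M_\eta^2(M_\phi^2-\bar M^2)+r[m']+\frac14\,\theta[m^2]\,.
\end{equation}
The third term comes from the singlet part of the $\eta$ vertex. The last term is the second line of Eq.~(\ref{axial}). Its separate contributions are derived in Appendix~A and listed in Table~1. They add up to
\begin{align}\label{theta}
\theta[\nu]={}&-z-2y-\frac N6(\kappa+10x)+g^2\Bigl[y-\frac52z-\frac N3(13\kappa+x)\Bigr]\nonumber\\
&+g^4\Bigl[-\frac92z-\frac{11}3y-\frac N2(3\kappa-4x)+\frac{28\kappa+8x}{3N}\Bigr]\,.
\end{align}

In Eq.~(\ref{mprime}) the diagonal entries of $S'$ are $S'_u=\frac32M_\pi^4+M_K^4+\frac16M_\pi^2M_\eta^2$ and $S'_s=2M_K^4+\frac23M_\eta^2(2M_K^2-M_\pi^2)$. In the basis $(M_\pi^4,M_\pi^2M_K^2,M_K^4)$ this gives
\begin{equation}
m'_\pi=\tfrac19(-10,-5,9)\,,\qquad m'_K=\tfrac1{18}(15,-17,-10)\,,\qquad m'_\eta=\tfrac1{27}(34,-17,-35)\,.
\end{equation}
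Inserting these values in Eq.~(\ref{b}) we obtain
\begin{align}
b_\pi={}&-\frac{62M_\pi^4-22M_\pi^2M_K^2+59M_K^4}{144}+g^2\,\frac{425M_\pi^4+4220M_\pi^2M_K^2-64M_K^4}{1296}\nonumber\\
&+g^4\,\frac{9959M_\pi^4+41450M_\pi^2M_K^2+12653M_K^4}{3888}\,,\label{bpi}\\
b_K={}&-\frac{8M_\pi^4+32M_\pi^2M_K^2+59M_K^4}{144}+g^2\,\frac{-382M_\pi^4+2810M_\pi^2M_K^2+2153M_K^4}{1296}\nonumber\\
&+g^4\,\frac{2780M_\pi^4+27818M_\pi^2M_K^2+33464M_K^4}{3888}\,.\label{bK}
\end{align}
SU(3) covariance supplies two checks for each power of $g$. The two coefficients must coincide at $M_\pi=M_K$, and their first--order variations at fixed $\bar M$ must be in the ratio $-2:1$. All six conditions are satisfied.

\section{Vector and axial couplings of baryons}

\subsection{Nucleon axial charge in SU(2)}

With two flavors the nucleon has the same spin--flavor algebra as the quark, with $g$ replaced by its chiral--limit axial charge $g_0$. For $\nu=1$ one has $(\kappa,x,y,z)=(\frac32,-\frac14,1,3)$. Hence $r_\pi=(1+2g_0^2)M_\pi^2$, $m'=-M_\pi^4$ and $\theta[m^2]=-(\frac{14}3+\frac{58}3g_0^2+16g_0^4)M_\pi^4$. The singlet term is absent, and Eq.~(\ref{b}) gives
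\begin{equation}
g_A\big|_{\ell^2}=\Bigl[-\frac73\,g_0(1-g_0^2)+16g_0^5\Bigr]\frac{M_\pi^4}{(4\pi F_0)^4}\ln^2\frac{M_\pi}{\mu}\,.
\end{equation}
All three coefficients agree with Eq.~(30) of Ref.~\cite{BGGM}, which was obtained from covariant two--loop graphs. Every entry of Table~1 takes part in this test.

\subsection{Factorization of the leading logarithms}

Consider the octet and decuplet as a degenerate ${\bf 56}$ of SU(6), with
\begin{equation}\label{SU6}
T^a=\sum_{k=1}^3t^a_k\,,\qquad A^{ia}=D\sum_{k=1}^3\sigma^i_kt^a_k\,.
\end{equation}
These couplings, for which $F=2D/3$, are the leading term of the $1/N_c$ expansion~\cite{DM,FHJM}. We claim that {\it at every loop order the leading logarithms of the baryon currents are one--body operators, equal to those of a single quark with $g=D$}.

To prove this, suppose that $\cW$ takes values in the Lie algebra su(6). Then $\delta_1\cW$ and $\delta_2\cW$ do so too. Passing to the interaction picture is an adjoint action and preserves the algebra. The meson correlators, including their higher--order corrections, are numbers which do not depend on the multiplet. Equation~(\ref{master}) is therefore built from linear combinations and Lie brackets alone. It follows that $\beta[\cW]$ is again an element of su(6), and that it is the same element in every representation. The initial $\cW$ of Eq.~(\ref{SU6}) is the image of the quark $\cW$ in the ${\bf 56}$. By induction on the power of $\ell$, the same is true of every term in Eq.~(\ref{RG}). This proves the claim.

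To leading logarithmic accuracy we thus have, in the limit (\ref{SU6}),
\begin{equation}\label{fact}
g_V^{B_iB_j}=V_0^{B_iB_j}\,f_1^{ij}\big|_{g=D}\,,\qquad g_A^{B_iB_j}=A_0^{B_iB_j}\,g_1^{ij}\big|_{g=D}\,,
\end{equation}
where $V_0$ and $A_0$ are the SU(6) matrix elements of Table~2. Equations~(\ref{f1}), (\ref{bpi}) and (\ref{bK}) then give the double logarithms of all semileptonic octet couplings, with intermediate decuplet states included. This establishes the product form used in Ref.~\cite{FGHL} for the leading logarithms of all orders, with one modification. The coupling inside the loops must be the baryonic one, which in the notation of that work is $D=gI_A$, with $I_A$ the axial overlap integral.

\subsection{Hyperon vector couplings for arbitrary $D$ and $F$}

In the chiral limit at fixed $N_c$ the decuplet decouples, and Eq.~(\ref{vector}) must be evaluated on the octet alone. The result is then a model--independent term in the quark mass expansion of QCD. The calculation in Appendix~B gives
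\begin{equation}\label{gV}
g_V^{B_iB_j}\big|_{\ell^2}=V_0^{B_iB_j}\,C_{B_iB_j}\,\frac{(M_K^2-M_\pi^2)^2}{(4\pi F_0)^4}\,\ln^2\frac{M^2}{\mu^2}\,,
\end{equation}
where
\begin{align}\label{C}
C_{\Lambda N}&=\tfrac1{81}\bigl(29D^4-59D^3F+99D^2F^2+135DF^3-54F^4\bigr)\,,\nonumber\\
C_{\Sigma N}&=\tfrac1{27}\bigl(-3D^4+59D^3F+37D^2F^2-135DF^3+63F^4\bigr)\,,\nonumber\\
C_{\Xi\Lambda}&=\tfrac1{81}\bigl(29D^4+59D^3F+99D^2F^2-135DF^3-54F^4\bigr)\,,\\
C_{\Xi\Sigma}&=\tfrac1{27}\bigl(-3D^4-59D^3F+37D^2F^2+135DF^3+63F^4\bigr)\,.\nonumber
\end{align}
These are the leading terms beyond the ${\cal O}(p^4)$ expansion of Refs.~\cite{Villadoro,Lacour}. The ${\cal O}(p^3)$ vector correction contains no $\ell$. The coefficients~(\ref{C}) are therefore unchanged when the lower orders are rewritten in terms of physical masses and couplings. They obey $3(C_{\Lambda N}-C_{\Xi\Lambda})=C_{\Xi\Sigma}-C_{\Sigma N}$, as required by the second--order sum rule of Ref.~\cite{FMPS}.

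\section{Numerical analysis}

The scale dependence of a double logarithm is compensated by terms we have not calculated. The following numbers indicate the size of the two--loop effects and are not complete predictions.

As in Ref.~\cite{FGHL} we take $M_\pi=139.6$~MeV, $M_K=493.7$~MeV, $F_0=102.6$~MeV and $g=0.9$. For baryons we use $D=0.80$ and $F=0.46$. We set $M=M_K$ and vary $\mu$ from $0.77$ to $1$~GeV, so that $(M_K^2-M_\pi^2)^2\ell^2$ ranges from $0.014$ to $0.036$.

The vector corrections are given in Table~3. They are positive in all channels and lie between $0.2\%$ and $1.3\%$, which is comparable to the quoted lattice errors. They do not explain why the lattice corrections~\cite{Sasaki,BK} are negative while those of Refs.~\cite{Geng,FGHL} are positive.

For the axial quark couplings we find
\begin{align}
d\to u:&\quad r_\pi\ell=0.30\ \text{to}\ 0.47\,,\qquad b_\pi\ell^2=0.04\ \text{to}\ 0.11\,,\nonumber\\
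s\to u:&\quad r_K\ell=0.48\ \text{to}\ 0.76\,,\qquad b_K\ell^2=0.12\ \text{to}\ 0.30\,.
\end{align}
The double logarithm is about three times larger in the strangeness--changing channel. SU(3)--breaking LEC's fitted at one loop may therefore absorb sizable two--loop effects.

\section{Summary}

We have extended the three--flavor chiral expansion of the semileptonic couplings of quarks and baryons to the leading logarithms at two loops. The results are the following:

-- Equations~(\ref{vector}) and (\ref{axial}) give the ${\cal O}(p^5)$ double logarithms of both currents for an arbitrary heavy multiplet. In the vector current only terms quartic in the axial couplings survive.

-- The quark coefficients are given in Eqs.~(\ref{f1}), (\ref{bpi}) and (\ref{bK}). The same calculation with two flavors reproduces the known double logarithm of $g_A$.

-- For a degenerate ${\bf 56}$ with SU(6) couplings, the leading logarithms factorize exactly into quark couplings and SU(6) matrix elements at every loop order.

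-- The double logarithms of the four hyperon vector couplings are given by Eq.~(\ref{C}) for arbitrary $D$ and $F$. They involve no unknown LEC.

A complete ${\cal O}(p^5)$ result still requires the single logarithms and the local terms. The axial formula~(\ref{axial}) also applies to the octet with general $D$ and $F$, but we have not expanded it for that case.

\appendix

\section{Contributions of the different operators to the axial quark couplings}

We put $\nu=m^2$ and omit the common factor $\ell/4$. The contractions are then $\la\partial_i\xi\,\partial_j\xi\ra=\delta_{ij}\nu$ and $\la\partial_0\xi\,\partial_0\xi\ra=-\nu$. Flavor--singlet terms vanish because $a$ is off--diagonal. For traceless $X$ and $Y$ we use
\begin{equation}\label{adj}
(\hat X\hat Y)_{de}\,t^dOt^e=-\tfrac12\bigl(XY\,{\rm tr}\,O-X\,{\rm tr}\,YO-Y\,{\rm tr}\,XO+{\rm tr}\,YXO\bigr)\,.
\end{equation}

1. Operators $O_5$, $O_6$ and $O_7$: Let $\tilde\nu=-\nu_{bc}\hat t^b\hat t^c$. By Eq.~(\ref{adj}) it has $\tilde\kappa=(N\kappa+z)/2$ and $\tilde x=-y/2$. Contracting the two fields inside $\cE$ in $O_5$ gives $-4R_{\tilde\nu}W$. Contracting one of them with $\cW_A$ gives $\nu_{bc}R_{\{\hat a,\hat t^b\}}A^{3c}$. This has the form (\ref{r}) with $\kappa\to-\frac N2(\kappa+2x)-y$ and $x\to\frac12(y+z)$. The operators $O_6$ and $O_7$ give $2R^T_{\tilde\nu}W$ and $NR^T_\nu W$.

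2. Operator $O_8$: With $\cF_{ij}=-[\hat\cA_i,\hat\cA_j]$, Eq.~(\ref{adj}) gives $O_8=-\frac14Ng^2\{\sigma^i\sigma^j[\cA_i,\cA_j],\cW_A\}$ up to a singlet. The contracted anticommutator is $4(\kappa-2x)W$.

3. Operator $O_4$: For a quark $O_4=\rho\,\nabla_k\cV_{k0}$, with $\rho=N(1+5g^2)/12$. Its part of $Z$ is $\rho\,a\times\partial_3\xi$, and $-i\la[Z,w]\ra=\rho\,(\kappa-2x)W$.

The remaining two contributions are proportional to $g^4W$, and we set $g=1$.

4. Operator $O_3$: Its contribution is $\frac13\la[w,Q(W,w)]\ra$. The eigenvalues of ${\cal C}$ on $t^a$, $\sigma^i$ and $\sigma^it^a$ are $3N$, $4N-4/N$ and $3N-4/N$. Equation~(\ref{QC}) then gives
\[
2Q(W,\sigma^it^b)=-\Bigl(3N-\frac4N\Bigr)[W,\sigma^it^b]+\frac4N\,\delta^{i3}[a,t^b]+i\epsilon^{3ik}\sigma^ka^b\,.
\]
Under $\nu_{cb}[\sigma^it^c,\,\cdot\,]$ the three structures on the right become $-(3\kappa+2x)W$, $-(\kappa-2x)W$ and $-4yW$.

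5. Operator $O_9$: Let $E_AO=A^{ia}OA^{ia}$. Its eigenvalues on $1$, $\sigma^i$, $t^a$ and $\sigma^it^a$ are $3(N^2-1)$, $-(N^2-1)$, $-3$ and $1$, each divided by $2N$. Expanding the commutators,
\[
-3O_9=3\{\cW_A,E_A\cW_A^2\}-2E_A\cW_A^3+(3N-6/N)\,\cW_A^3\,.
\]
We insert $\cW_A=W+w$ and use
\[
\la\cW_A^3\ra=(3\kappa-x)W\,,\qquad \la\{W,E_Aw^2\}\ra=\frac92\Bigl(z-\frac\kappa N\Bigr)W\,,\qquad
\la\{w,E_A\{w,W\}\}\ra=\Bigl(3y-\frac{\kappa+10x}{2N}\Bigr)W\,.
\]
This gives the last entry of Table~1.

\section{Flavor algebra for the baryon octet}

Put $\alpha=D+F$, $\gamma=D-F$ and $s=\alpha+\gamma$, so that $G^aB=\alpha\,t^aB+\gamma Bt^a-\frac s3{\rm tr}(t^aB)$. A bar denotes the exchange $\alpha\leftrightarrow\gamma$. Removal of the trace from the final matrix is understood below. Each term of Eq.~(\ref{Omega}) is a combination
\begin{equation}
(x_1,x_2,x_3)B\equiv x_1[\chi,\dot\chi]B-x_2B[\chi,\dot\chi]+x_3\bigl(\chi\,{\rm tr}\,\dot\chi B-\dot\chi\,{\rm tr}\,\chi B\bigr)\,.
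\end{equation}
On such triples the bar also exchanges the first two entries. All the following relations are applications of the Fierz identity and Eq.~(\ref{Fierz}) at $N=3$.

1. First term: One finds $c_mB=c\,\chi B+\bar c\,B\chi$ with $c=(4\alpha^2-6\alpha\gamma-\gamma^2)/12$. Hence
\begin{equation}
[c_m,c_{\dot m}]=\bigl(c^2,\ \bar c^2,\ -\tfrac13(c+\bar c)^2\bigr)\,.
\end{equation}

2. Second term: Up to a multiple of the identity operator,
\begin{equation}
V^bB=v_1\{\dot\chi,t^b\}B+\bar v_1B\{\dot\chi,t^b\}+v_2\,t^bB\dot\chi+\bar v_2\,\dot\chi Bt^b+v_3\bigl(t^b\,{\rm tr}\,\dot\chi B+\dot\chi\,{\rm tr}\,t^bB\bigr)\,,
\end{equation}
where
\[
v_1=-\frac{s(2\alpha^2+\gamma s)}{12}\,,\qquad v_2=\frac{5\alpha\gamma^2-4\alpha^2\gamma-2\gamma s^2}{12}\,,\qquad v_3=\frac{s(9\alpha\gamma+2s^2)}{36}\,.
\]
The map $m_{ab}[G^a,\,\cdot\,]$ sends the structures multiplying $v_1$, $v_2$ and $v_3$ to
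\[
J_1=\Bigl(\frac{5\alpha-s}{12},-\frac s{12},\frac s9\Bigr)\,,\qquad
J_2=\Bigl(0,-\frac{2\gamma+s}{12},\frac\gamma4+\frac s{18}\Bigr)\,,\qquad
J_3=\Bigl(-\frac\gamma4,-\frac\alpha4,\frac{7s}{12}\Bigr)\,.
\]
As a check, $J_1+\bar J_1+J_2+\bar J_2=J_3$, which is required by the Cayley--Hamilton identity. The sum is $m_{ab}[G^a,V^b]=(X_1,\bar X_1,X_3)$, with
\begin{equation}
X_1=\frac{-\alpha^4-10\alpha^3\gamma+2\alpha^2\gamma^2-6\alpha\gamma^3+\gamma^4}{144}\,,\qquad
X_3=\frac{-10s^4+81\alpha\gamma s^2-81\alpha^2\gamma^2}{216}\,.
\end{equation}

3. Last two terms: For $G'$ with couplings $\alpha'$, $\gamma'$ and $s'=\alpha'+\gamma'$,
\[
U(G,G')=\Bigl(\frac{5\alpha\alpha'-ss'}{12},\ \frac{5\gamma\gamma'-ss'}{12},\ \frac{ss'}9\Bigr)\,.
\]
Furthermore $c_1=(7\alpha^2-4\alpha\gamma+7\gamma^2)/6$, and
\[
E(1,0,0)=\Bigl(\frac{6\gamma^2-4\alpha\gamma-\alpha^2}{6},\ \frac{s\alpha}3,\ 0\Bigr)\,,\qquad
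E(0,0,1)=\Bigl(\frac{\gamma^2}2,\ \frac{\alpha^2}2,\ -\frac{s^2}6\Bigr)\,,
\]
while $E(0,1,0)$ is the barred form of $E(1,0,0)$. The couplings of $EG$ are $\alpha'=(-\alpha^3-4\alpha^2\gamma+4\alpha\gamma^2-2\gamma^3)/6$ and $\gamma'=\bar\alpha'$. The last two terms of Eq.~(\ref{Omega}) then add up to $(Y_1,\bar Y_1,Y_3)$, with
\begin{equation}
Y_1=-\frac{68\alpha^4-172\alpha^3\gamma+220\alpha^2\gamma^2-32\alpha\gamma^3+3\gamma^4}{432}\,,\qquad Y_3=-\frac{s^2(s^2-3\alpha\gamma)}{27}\,.
\end{equation}

4. Matrix elements: Altogether $\Omega=(\Omega_1,\Omega_2,\Omega_3)$, with $\Omega_2(D,F)=\Omega_1(D,-F)$ and
\begin{align}
\Omega_1&=9c^2+6X_1+Y_1=\tfrac2{27}\bigl(-3D^4-59D^3F+37D^2F^2+135DF^3+63F^4\bigr)\,,\nonumber\\
\Omega_3&=-3(c+\bar c)^2+6X_3+Y_3=\tfrac1{27}\bigl(38D^4-12D^2F^2-243F^4\bigr)\,.
\end{align}
For the $s\to u$ current put $\Delta=M_K^2-M_\pi^2$ and $n={\rm diag}(1,1,-2)$. Then $\chi=-\frac23\Delta\,n$ and $\dot\chi=-2i\Delta\,v$, and the operator~(\ref{vector}) acts as
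\[
B\ \mapsto\ [v,B]+\frac{\Delta^2\ell^2}{2}\Bigl[\Omega_1\,vB-\Omega_2\,Bv+\frac{\Omega_3}{3}\bigl(n\,{\rm tr}\,vB-v\,{\rm tr}\,nB\bigr)\Bigr]\,.
\]
Dividing each matrix element by its tree value gives
\[
C_{\Xi\Sigma}=\frac{\Omega_1}2\,,\qquad C_{\Sigma N}=\frac{\Omega_2}2\,,\qquad
C_{\Lambda N}=\frac{2\Omega_1+\Omega_2+2\Omega_3}6\,,\qquad C_{\Xi\Lambda}=\frac{\Omega_1+2\Omega_2+2\Omega_3}6\,,
\]
which is Eq.~(\ref{C}).

\newpage

\begin{center}
{\bf Table 1.} Contributions of the operators in Eq.~(\ref{ops}) to $\theta[\nu]$.\\[2mm]
\def\arraystretch{1.7}
\begin{tabular}{|l|c|}
\hline
Operator & Contribution\\ \hline
$O_3$ & $g^4\bigl[\frac N2(3\kappa+2x)-\frac{8}{3N}\kappa-\frac23y\bigr]$\\ \hline
$O_4$ & $\frac N{12}(1+5g^2)(\kappa-2x)$\\ \hline
$O_5$, both fields in $\cE$ & $-(N\kappa+z+2y)-g^2(3N\kappa+3z-2y)$\\ \hline
$O_5$, one field in $\cE$ & $-\bigl[\frac N4(\kappa+2x)+y+\frac z2\bigr]-g^2\bigl[\frac{3N}4(\kappa+2x)+y-\frac z2\bigr]$\\ \hline
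$O_6$ & $\frac12(N\kappa+z)+y$\\ \hline
$O_7$ & $\frac N2(\kappa-2x)$\\ \hline
$O_8$ & $-g^2N(\kappa-2x)$\\ \hline
$O_9$ & $g^4\bigl[-\frac92z-3y-N(3\kappa-x)+\frac{1}{3N}(36\kappa+8x)\bigr]$\\ \hline
\end{tabular}
\end{center}

\begin{center}
{\bf Table 2.} SU(6) matrix elements, in the phase convention of Ref.~\cite{FGHL}.\\[2mm]
\def\arraystretch{1.6}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Mode & $n\to p$ & $\Sigma^-\to\Lambda$ & $\Lambda\to p$ & $\Sigma^-\to n$ & $\Xi^-\to\Lambda$ & $\Xi^0\to\Sigma^+$\\ \hline
$ij$ & $du$ & $du$ & $su$ & $su$ & $su$ & $su$\\ \hline
$V_0$ & $1$ & $0$ & $-\sqrt{3/2}$ & $-1$ & $\sqrt{3/2}$ & $1$\\ \hline
$A_0$ & $5/3$ & $\sqrt{2/3}$ & $-\sqrt{3/2}$ & $1/3$ & $\sqrt{1/6}$ & $5/3$\\ \hline
\end{tabular}
\end{center}

\begin{center}
{\bf Table 3.} Double logarithms in the vector couplings: the coefficient of $(M_K^2-M_\pi^2)^2\ell^2$ and the relative correction.\\[2mm]
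\def\arraystretch{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
Transition & Coefficient & $\mu=0.77$~GeV & $\mu=1$~GeV\\ \hline
Quark, $s\to u$ & 0.30 & 0.4\% & 1.1\%\\ \hline
${\bf 56}$, all $\Delta S=1$ modes & 0.19 & 0.3\% & 0.7\%\\ \hline
Octet, $\Lambda\to N$ & 0.24 & 0.3\% & 0.9\%\\ \hline
Octet, $\Sigma\to N$ & 0.37 & 0.5\% & 1.3\%\\ \hline
Octet, $\Xi\to\Lambda$ & 0.32 & 0.5\% & 1.2\%\\ \hline
Octet, $\Xi\to\Sigma$ & 0.12 & 0.2\% & 0.4\%\\ \hline
\end{tabular}
\end{center}

\end{document}
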